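\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\au[1]{\langle #1\rangle_u}
\newcommand\av[1]{\langle #1\rangle_v}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spreading speed with logarithmic sensitivity]{Spreading speed in a chemotaxis-growth system with logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spreading of compactly supported populations in the one-dimensional parabolic-elliptic Keller-Segel system with logarithmic sensitivity and logistic source. Here the chemotactic drift does not vanish ahead of the front, and the system has neither a linearization at zero nor a comparison principle. We determine the spreading speed explicitly for every repulsive sensitivity, with no restriction on the other parameters, and in two explicit ranges of attractive sensitivities. Repulsion always makes the invasion faster than in the Fisher-KPP equation, while attraction in these ranges makes it slower. We also show that every population invades if the sensitivity is below an explicit threshold, and that some populations stay confined if it exceeds an absolute multiple of this threshold. The main tool is an asymptotically sharp inequality for the integral of a small power of the density.
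\end{abstract}
\maketitle

\section{Introduction}
Many cells steer by relative, rather than absolute, changes in the concentration of a chemical signal. Keller and Segel \cite{KS} built this Weber-Fechner law into their model of bacterial bands, and it has since been measured in \emph{E. coli} (cf. \cite{KJTW}). If the cells proliferate and produce a rapidly diffusing signal themselves, one arrives at the system
\begin{equation}\label{gen}
\left\{
\begin{aligned}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla S(v))+u(a-bu),\\
&0=\Delta v-\lambda v+\mu u,
\end{aligned}
\right.
\end{equation}
with $S(v)=\ln v$. Here $u$ is the density of cells, $v$ is the concentration of the signal, and $a,b,\lambda,\mu>0$. The signal is attractive if $\chi>0$ and repulsive if $\chi<0$. On bounded domains, global existence, persistence and pattern formation for this system have been studied in \cite{FWY,KurtShen,KSX}, among other works.

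On the whole space, a basic question is whether a localized population invades, and how fast. We consider it for the Cauchy problem
\begin{equation}\label{main}
\left\{
\begin{aligned}
&u_t=u_{xx}-\chi\Big(\frac{u}{v}v_x\Big)_x+u(a-bu),&&x\in\R,~t>0,\\
&0=v_{xx}-\lambda v+\mu u,&&x\in\R,~t>0,\\
&u(x,0)=u_0(x),&&x\in\R,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{data}
u_0\in C(\R)\ \text{has compact support},\qquad u_0\geqslant0,\qquad u_0\not\equiv0.
\end{equation}
By a solution we mean a classical solution with $u\geqslant0$ and $v>0$ that is bounded and continuous on $\R\times[0,T]$ for every $T$. There is exactly one, by Lemma \ref{basic}. We call $c_*>0$ its \emph{spreading speed} if, as $t\to\infty$, $u$ tends to zero uniformly in $|x|\geqslant ct$ for each $c>c_*$ and stays away from zero in $|x|\leqslant ct$ for each $c\in(0,c_*)$.

For $\chi=0$ the first equation of \eqref{main} is the Fisher-KPP equation, whose spreading speed is $2\sqrt a$ (see \cite{KPP,AW}). Most of the work on $\chi\ne0$ concerns the linear sensitivity $S(v)=v$. In that case the chemotactic term is quadratically small ahead of the front, so the linearization at zero is that of the Fisher-KPP equation. Traveling waves were constructed by Nadin, Perthame and Ryzhik \cite{NPR}. Salako, Shen and Xue \cite{SSX} asked whether chemotaxis can speed up or slow down the spreading. Building on a lower bound of Hamel and Henderson \cite{HH}, they showed that attraction does neither when $b/(\chi\mu)$ exceeds an explicit constant. Weak repulsion does not change the minimal wave speed either, whereas strong repulsion increases it, by an amount that has been described asymptotically and numerically (see \cite{Hen,GHT,AHS}). We refer to \cite{Shen} for recent results on traveling waves for both signs of $\chi$.

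The logarithmic sensitivity is different, because the drift $\chi v_x/v$ is unchanged when $u$ is multiplied by a constant. The leading edge is therefore governed by a nonlinear and nonlocal equation, however small $u$ may be. If $u$ decays like $e^{-\kappa(x-ct)}$, then $v$ decays with exponent $\min\{\kappa,\sqrt\lambda\}$, and formally $c=c(\kappa)$, where
\begin{equation}\label{cstar}
c(\kappa)=\kappa+\frac a\kappa-\chi\min\{\kappa,\sqrt\lambda\}.\qquad\text{We set}\qquad c^*=\min_{\kappa>0}c(\kappa).
\end{equation}
This dispersion relation is due to Calvez, Perthame and Yasuda \cite{CPY}. They derived it formally for an attractive flux-limited drift $U(v_x/v)$, with $U(\min\{\kappa,\sqrt\lambda\})$ in the last term. Their simulations show front speeds close to the minimum of $c(\kappa)$, as well as retreating fronts and localized spikes under strong attraction. Note that $c^*>0$ if and only if $\chi<\chi_*$, where
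\[
\chi_*=\left\{
\begin{aligned}
&1+a/\lambda,&&\text{when}~~a\leqslant\lambda,\\
&2\sqrt{a/\lambda},&&\text{when}~~a\geqslant\lambda.
\end{aligned}
\right.
\]

To our knowledge, the spreading speed of \eqref{main} has not been determined for any $\chi\neq0$. We prove that it equals $c^*$ under each of the following hypotheses, next to which we record the value of $c^*$.
\begin{itemize}
\item[(H1)] $\chi\leqslant0$. Then $c^*=\min\big\{2\sqrt{a(1+|\chi|)},\ 2\sqrt a+|\chi|\sqrt\lambda\big\}$.
\smallskip
\item[(H2)] $0<\chi<1$ and $\displaystyle\sqrt{a/\lambda}\leqslant\frac{1-\chi}{\sqrt{1-\chi}+\sqrt{8\chi}}$. Then $c^*=2\sqrt{a(1-\chi)}$.
\smallskip
\item[(H3)] $\chi>0$ and $\sqrt{a/\lambda}\geqslant1+12\chi$. Then $c^*=2\sqrt a-\chi\sqrt\lambda$.
\end{itemize}

\begin{theorem}\label{th1}
Let $u_0$ satisfy \eqref{data} and let $(u,v)$ be the solution of \eqref{main}.
\begin{itemize}
\item[(i)] If $\chi<\chi_*$, then $u(\cdot,t)\to a/b$ locally uniformly as $t\to\infty$, and for every $\eps>0$,
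\[
\liminf_{t\to\infty}\frac1{2t}\,\Big|\Big\{x\in\R:\ \Big|u(x,t)-\frac ab\Big|\leqslant\eps\Big\}\Big|\geqslant c^*.
\]
\item[(ii)] If one of {\rm(H1)--(H3)} holds, then $c^*$ is the spreading speed. More precisely, there are $C,\kappa>0$ such that
\begin{equation}\label{upper}
u(x,t)\leqslant Ce^{-\kappa(|x|-c^*t)}\quad\text{for all}~x\in\R,~t\geqslant0,
\end{equation}
and for every $c\in(0,c^*)$,
\[
\lim_{t\to\infty}\sup_{|x|\leqslant ct}\Big(\Big|u(x,t)-\frac ab\Big|+\Big|v(x,t)-\frac{a\mu}{b\lambda}\Big|\Big)=0.
\]
\item[(iii)] There is an absolute constant $C_0$ with the following property. Let $\chi\geqslant C_0\chi_*$, and let $u_0\leqslant a/b$ be even, nonincreasing on $[0,\infty)$ and supported in $|x|\leqslant1/(\chi\sqrt\lambda)$. Then there are $C,\kappa>0$ such that $u(x,t)\leqslant Ce^{-\kappa|x|}$ for all $x\in\R$ and $t\geqslant0$.
\end{itemize}
\end{theorem}

\noindent{\bf Main proof ideas}. The estimate $|v_x|\leqslant\sqrt\lambda\,v$ (cf. \cite[Lemma 2.2]{SSX}) allows us to treat the drift as a bounded coefficient. This gives the a priori estimates, but locates the speed only up to an error $|\chi|\sqrt\lambda$. To remove the error we use the Riccati equation satisfied by $v_x/v$, which produces many exact derivatives. For the upper bound, these are added to exponentially weighted integral estimates in the manner of Davies \cite{Davies}. For the lower bound, we follow the quantity $\int(u^p-pu)\,dx$ with $p$ small (here $a/b=1$), which measures the length of the occupied region. Bounding a front speed by such integrals goes back to Benguria and Depassier \cite{BD} and to Constantin, Kiselev, Oberman and Ryzhik \cite{CKOR}. The new step is Lemma \ref{exchange}, which replaces $u_x/u$ by $v_x/v$, and the weight $u^p$ by $v^p$, with a loss that vanishes as $p\to0$. It applies to nonmonotone profiles and includes the regions where $u$ is much smaller than $v$. Confinement follows from a stationary upper solution for the normalized tail mass.

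\begin{remark}
Theorem \ref{th1} settles the repulsive case completely. In contrast with the linear sensitivity, arbitrarily weak repulsion increases the speed. The first expression in (H1) is the smaller one when $2\sqrt{a/\lambda}<1+\sqrt{1+|\chi|}$. At equality the minimizer in \eqref{cstar} jumps from $\sqrt{a/(1+|\chi|)}$ to $\sqrt a$. Under (H2) or (H3) the speed is strictly less than $2\sqrt a$, and for each $a\ne\lambda$ these two ranges include all small $\chi>0$.
\end{remark}

\begin{remark}
The attractive case is not settled completely. For $0<\chi<\chi_*$ outside (H2) and (H3) we prove only the lower bound (i), and we do not claim that it is attained. Parts (i) and (iii) locate the sensitivity at which the hair-trigger effect fails, but only up to an absolute factor. Our proof of the lower bound is one-dimensional.
\end{remark}

Section 2 contains the global existence of the solution and several integral inequalities that hold at a fixed time. In Section 3 we use them to bound the propagation from above and from below, and then prove Theorem \ref{th1}.

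\section{Preparatory results}

We replace $(x,t,u,v,a)$ by $(\sqrt\lambda x,\lambda t,bu/a,b\lambda v/(a\mu),a/\lambda)$, and so assume from now on that $\lambda=\mu=1$ and $b=a$. Then $v=K*u$ with $K(x)=\frac12e^{-|x|}$. Denote
\[
q=-\frac{v_x}{v},\qquad \ell=-\frac{u_x}{u},\qquad r=\frac uv,\qquad s=1-q^2 .
\]
Since $|K'|=K$, we have $|q|\leqslant1$, and \eqref{main} becomes
\begin{equation}\label{eq}
u_t=u_{xx}+\chi(uq)_x+au(1-u),\qquad q_x=r-s.
\end{equation}
Integrals without limits are taken over $\R$ with respect to $x$.

\begin{lemma}\label{basic}
For every $\chi\in\R$, problem \eqref{main}--\eqref{data} has a unique solution. It is positive for $t>0$ and has the following properties.
\begin{itemize}
\item[(i)] There is $L\geqslant1$ such that $u,v\leqslant L$ for $t\geqslant0$, and $r,|u_x|\leqslant L$ for $t\geqslant1$.
\item[(ii)] For every $\kappa>0$ there is $C_\kappa$ such that $u(x,t)\leqslant C_\kappa e^{C_\kappa t-\kappa|x|}$.
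\item[(iii)] For every $M>0$ there is $C_M$ such that $u(y,t)\leqslant C_Mu(x,t+1)$ whenever $|x-y|\leqslant M$ and $t\geqslant1$.
\end{itemize}
\end{lemma}
\begin{proof}
We first estimate a given solution. Let $W>0$ be a bounded weight with $W(x)\leqslant e^{\kappa|x-y|}W(y)$. In Duhamel's formula for \eqref{eq} we drop the term $-au^2$ and use $|q|\leqslant1$. The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} gives, for $0<t-t_0\leqslant1$,
\begin{equation}\label{smooth}
\|Wu(t)\|_\infty\leqslant C\min\big\{\|Wu(t_0)\|_\infty,\ (t-t_0)^{-1/2}\|Wu(t_0)\|_1\big\},
\end{equation}
where $C$ depends only on upper bounds for $\kappa$, $|\chi|$ and $a$. Taking $W=\min\{e^{\kappa|x|},n\}$ and letting $n\to\infty$ proves (ii). Taking $W=K(\cdot-x)$ gives
\begin{equation}\label{uv}
u(x,t)\leqslant C(t-t_0)^{-1/2}v(x,t_0).
\end{equation}
Convolving \eqref{eq} with $K$, we get
\[
v_t=v-u+\chi K'*(uq)+av-aK*u^2 .
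\]
By Jensen's inequality $v_t\leqslant(1+|\chi|+a)v-av^2$. Hence $v$ is bounded uniformly in time, and so is $u$, by \eqref{uv} and (ii). Consequently $v_t\geqslant-u-Cv$, and \eqref{uv} yields $v(x,t)\geqslant(1-C\sqrt{t-t_0})v(x,t_0)$. Thus there is $t_*\in(0,\frac12)$ such that
\begin{equation}\label{vlow}
v(x,t)\geqslant\tfrac12v(x,t_0)\quad\text{for}~0\leqslant t_0\leqslant t\leqslant t_0+t_*.
\end{equation}
By \eqref{uv} and \eqref{vlow}, $r$ is bounded for $t\geqslant t_*$. For these times $u$ solves the linear equation
\begin{equation}\label{lin}
u_t=u_{xx}+\chi qu_x+\big(\chi(r-s)+a(1-u)\big)u
\end{equation}
with bounded coefficients. The interior estimates and Harnack's inequality (see \cite{Lie}) give the rest of (i), and (iii).

For existence and uniqueness, let $X$ be the space of continuous functions with $e^{2|x|}u\to0$ at infinity, normed by $\|e^{2|x|}u\|_\infty$. By (ii), every solution is continuous in time with values in $X$. We have $|K*u|+|K'*u|\leqslant C\|u\|_Xe^{-|x|}$. Hence $u\mapsto uq$ is Lipschitz from
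\[
X_M=\{u\in X:\ \|u\|_X\leqslant M,\ K*u\geqslant M^{-1}e^{-|x|}\}
\]
to $X$, and $X_{2M}$ contains a uniform neighborhood of $X_M$. Since $u_0\in X_M$ for some $M$, the contraction principle gives a unique local mild solution. The coefficients of \eqref{lin} are bounded on compact time intervals and locally H\"older continuous for $t>0$, so this solution is classical and positive. By (ii) and \eqref{vlow} it stays in some $X_M$ on each bounded time interval, and is therefore global.
\end{proof}

By the interior estimates, for $t\geqslant1$ the bound in (ii) also holds for $|u_x|$ and for the local space-time $L^2$ norms of $u_t$ and $u_{xx}$. Moreover $v\leqslant Ce^{Ct-|x|}$. These facts justify the integrations by parts below. Differential inequalities in time are understood to hold for almost every $t\geqslant1$.

The next inequality will control the weighted $L^2$ norm of $u$.

\begin{lemma}\label{quad}
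Let $0<\kappa<1$, $t\geqslant1$, $f=e^{\kappa x}u$ and $Q=-\int(\kappa f^2+ff_x)(q-\kappa)$. Then
\[
0\leqslant Q\leqslant\Big(1+\frac{8\kappa^2}{(1-\kappa)^2}\Big)\int f_x^2 .
\]
\end{lemma}
\begin{proof}
Put $h=e^{\kappa x}v$, $d=q-\kappa$, $\rho=1-\kappa^2$ and $w=f-\rho h=(r-\rho)h$. Then
\begin{equation}\label{hd}
h_x=-dh,\qquad w=2\kappa h_x-h_{xx},\qquad d_x=r-\rho+2\kappa d+d^2 .
\end{equation}
Write $I_1=\int h_x^2$ and $I_2=\int h_{xx}^2$. Since $\int h^2(r-\rho)=\int hw=I_1$, we have
\[
2Q=\int f^2(r-\rho+d^2)=\int h^2(r+\rho)(r-\rho)^2+\rho^2I_1+\int f^2d^2\geqslant0 .
\]
For the upper bound, $fd=-\rho h_x+wd$ and \eqref{hd} give
\begin{align*}
-\int ff_xd&=\rho^2I_1+\rho I_2+\rho\int h^2(r-\rho)d^2-\int ww_xd,\\
-\kappa\int f^2d&=4\kappa^2\rho I_1-\kappa\int w^2d .
\end{align*}
From $\int(h^2d^3)_x=0$ we obtain
\[
\int h^2(r-\rho)d^2=-\int h_x^2\Big(2\kappa d+\frac{d^2}3\Big)\leqslant3\kappa^2I_1 .
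\]
Since $|d|\leqslant1+\kappa$, it follows that
\[
Q\leqslant(\rho^2+7\kappa^2\rho)I_1+\rho I_2+\int w_x^2+\frac{(1+\kappa)(1+5\kappa)}4\int w^2 .
\]
Now $\int w^2=4\kappa^2I_1+I_2$ and $\int f_x^2=\rho^2I_1+2\rho I_2+\int w_x^2$. Therefore
\[
Q-\int f_x^2\leqslant(1+\kappa)\Big(\kappa^2(8-2\kappa)I_1+\frac{9\kappa-3}4I_2\Big)
\leqslant\frac{8\kappa^2}{(1-\kappa)^2}(\rho^2I_1+2\rho I_2),
\]
where we used $9\kappa-3\leqslant64\kappa^2$. The last bracket is at most $\int f_x^2$.
\end{proof}

We turn to the inequalities needed for the lower bound. Let $p>0$ be small; in particular $pL\leqslant\frac12$, so that $L^p\leqslant2$. For $0\leqslant\delta\leqslant p^2$ and $\xi\in\R$, set $\phi(x)=e^{-\delta|x-\xi|}$ and
\[
\au{F}=\int\phi\,u^pF,\qquad\av{F}=\int\phi\,v^pF .
\]
Thus $\au{F}=\av{r^pF}$, and $r^p\leqslant2$ for $t\geqslant1$. Define
\[
D=\au{\ell^2+(1-u)^2},\qquad R=\delta^2p^{-3}\au{1},\qquad\omega(v)=\big(1-(3v)^{\sqrt p}\big)_+ .
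\]
If $\zeta$ is a compactly supported cut-off function with $|\zeta|,|\zeta'|\leqslant1$, then testing \eqref{eq} with $\zeta^2u^{p-1}$ gives
\[
\frac1p\frac d{dt}\int\zeta^2u^p\geqslant\frac14\int\zeta^2u^p\ell^2-C\int u^p .
\]
By Lemma \ref{basic} (ii), $u^p\ell^2$ is therefore integrable on $\R\times(1,T)$ for every $T$. In the rest of this section $t\geqslant1$ is any time at which $\int u^p\ell^2<\infty$. We write
\[
A\gtrsim B\qquad\text{if}\qquad A\geqslant B-o(1)D-CR\quad\text{as}~p\to0,
\]
where $o(1)$ and $C$ are uniform in $t$, $\xi$ and $\delta$.

\begin{lemma}\label{exchange}
For small $p$ we have $\av{q^2}\leqslant C(D+R)$, and the following statements hold.
\begin{itemize}
\item[(i)] $\au{\ell q^m}\gtrsim\av{q^{m+1}}$ for every fixed odd integer $m\geqslant1$.
\item[(ii)] Suppose that, for a fixed constant $M$, $|F|\leqslant M(q^2+(1-u)^2)$ everywhere and $F\leqslant Ms$ where $u\leqslant2$. Then $\au{F}\gtrsim\av{F}$.
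\item[(iii)] $\av{(1-u)^2}\gtrsim\av{q^2+s\,\omega(v)}$.
\end{itemize}
\end{lemma}
\begin{proof}
We begin with the terms that contain $\phi'$. We have $1=q^2+r-q_x$ and
\[
-\av{q_x}=-p\av{q^2}+\int\phi'v^pq\leqslant\delta\av{1},\qquad\av{r}\leqslant L\au{1}.
\]
Hence $\av{1}\leqslant2\av{q^2}+2L\au{1}$. As $\delta\leqslant p^2$, this yields
\begin{equation}\label{err}
\frac\delta p\av{|q|}\leqslant p\av{q^2}+\delta^2p^{-3}\av{1}\leqslant3p\av{q^2}+2LR .
\end{equation}

(i) Let $\Sigma_m(y)=\int_0^ymz^{m-1}(1-z^2)^p\,dz$. For $|y|\leqslant1$ we have
\[
\Sigma_m(1)\,y^{m+1}\leqslant y\Sigma_m(y)\leqslant y^{m+1},
\]
and $\Sigma_m(1)\to1$ as $p\to0$. Integrate the derivative of $\phi(u^pq^m-v^p\Sigma_m(q))$ over $\R$ and use $q_x=r-s$. The result is
\begin{equation}\label{key}
\begin{aligned}
\au{\ell q^m}={}&\av{q\Sigma_m(q)}+\frac mp\av{q^{m-1}(r^p-s^p)(r-s)}\\
&+\frac1p\int\phi'\big(u^pq^m-v^p\Sigma_m(q)\big).
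\end{aligned}
\end{equation}
The second term on the right is nonnegative. By \eqref{err}, the third is at most $9p\av{q^2}+6LR$ in absolute value. Take $m=1$ and note that $\au{\ell q}\leqslant D+\frac12\av{q^2}$. For small $p$ we find
\begin{equation}\label{control}
\Gamma+\frac14\av{q^2}\leqslant D+6LR,\qquad\text{where}\quad\Gamma=\frac1p\av{(r^p-s^p)(r-s)}\geqslant0 .
\end{equation}
This proves the first assertion of the lemma, and (i) now follows from \eqref{key}.

(ii) We must bound $\av{F}-\au{F}=\av{(1-r^p)F}$ from above. Where $r\geqslant p^2$ we have $|1-r^p|\leqslant o(1)r^p$, because $p^{2p}$ and $L^p$ tend to $1$. This set contributes at most $o(1)\au{q^2+(1-u)^2}$.

Where $r<p^2$ we have $u\leqslant Lp^2\leqslant2$, so $(1-r^p)F\leqslant Ms$. If in addition $s\leqslant p$, then $s\leqslant2pq^2$. If instead $s>p$, then $r<ps$ and
\[
\frac1p(s^p-r^p)(s-r)\geqslant p^p(1-p)\frac{1-p^p}{p}\,s,
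\]
where the coefficient of $s$ tends to infinity as $p\to0$. Thus the set $\{r<p^2\}$ contributes at most $o(1)(\av{q^2}+\Gamma)$. Now (ii) follows from \eqref{control}.

(iii) Since $u=rv$,
\[
(1-u)^2-(1-v)(1-r)=r+v+r^2v^2-3rv .
\]
The right-hand side is nonnegative by the arithmetic-geometric mean inequality, and it is at least $r(1-3v)$. It is therefore at least $r\omega(v)$, because $\omega(v)\leqslant(1-3v)_+$. Substituting $r=s+q_x$, we get
\[
(1-u)^2\geqslant(1-v)q^2+s\,\omega(v)+\psi(v)q_x,\qquad\psi(v)=v-1+\omega(v).
\]
An integration by parts shows that
\[
\av{\psi(v)q_x}=\av{(v+v\omega'(v)+p\psi(v))q^2}-\int\phi'v^p\psi(v)q .
\]
Here $|v\omega'(v)|\leqslant\sqrt p$ and $|\psi(v)|\leqslant L$. So (iii) follows from \eqref{err} and \eqref{control}.
\end{proof}

The speed $c^*$ appears when these three inequalities are combined.

\begin{lemma}\label{coercive}
If $0<c<c^*$, then there is $\eta>0$ such that
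\[
\au{\ell^2-\chi\ell q+a(1-u)^2}\gtrsim2\eta D+c\,\av{|q|\,\omega(v)} .
\]
\end{lemma}
\begin{proof}
We first prove the inequality with $\eta=0$. Let $\alpha=(\sqrt a-1)_+$, and observe that
\begin{equation}\label{c1}
1+a-\chi-\alpha^2=c(\max\{1,\sqrt a\})\geqslant c^*.
\end{equation}
For an odd integer $m$ and $0\leqslant y\leqslant1$, put
\[
P_0(y)=(1+a-\chi)y^2-\alpha^2y^{2m},\qquad P_1(y)=(1-\chi)y^2+a-\alpha^2y^{2m}.
\]
By \eqref{c1}, $P_0\geqslant0$. We choose $m$ so that $P_1(y)\geqslant cy$ on $[0,1]$ and so that the polynomial $(2-\chi)y+2\alpha y^m$ has nonnegative coefficients.

If $\chi\leqslant2$, any large $m$ will do. Indeed, $P_1(y)/y=c(y)-\alpha^2y^{2m-1}$. By \eqref{c1} there is $y_0<1$ such that $c(y)-\alpha^2\geqslant c$ on $[y_0,1]$, and on $(0,y_0]$ we have $P_1(y)/y\geqslant c^*-\alpha^2y_0^{2m-1}$. If $\chi>2$, take $m=1$. Then $P_1(y)/y$ is decreasing, and is at least $c^*$ at $y=1$. Moreover $c(1)>0$ forces $a>1$, so $2-\chi+2\alpha=c(\sqrt a)>0$.

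Let $\Theta=q+\alpha q^m$. From $(\ell-\Theta)^2\geqslant0$ we have
\[
\ell^2-\chi\ell q+a(1-u)^2\geqslant\ell\big((2-\chi)q+2\alpha q^m\big)+F,\qquad F=a(1-u)^2-\Theta^2 .
\]
Lemma \ref{exchange} (i) applies to the first term on the right. Lemma \ref{exchange} (ii) applies to $F$, since for $u\leqslant2$ we have $F\leqslant(1+\alpha)^2-\Theta^2\leqslant Ms$. Using also Lemma \ref{exchange} (iii), we obtain
\begin{align*}
\au{\ell^2-\chi\ell q+a(1-u)^2}
&\gtrsim\av{(1-\chi)q^2-\alpha^2q^{2m}+a(1-u)^2}\\
&\gtrsim\av{(1-\omega(v))P_0(|q|)+\omega(v)P_1(|q|)}\geqslant c\,\av{|q|\,\omega(v)} .
\end{align*}

The inequalities of Lemma \ref{exchange} do not involve $\chi$ and $a$. For the same functions $u$ and $v$, the bound just proved therefore holds with any $(\chi',a',c')$ in place of $(\chi,a,c)$, provided $a'>0$ and $0<c'<c^*(\chi',a')$. Since $c^*$ is continuous in the parameters, we may take
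\[
(\chi',a',c')=\frac{1}{1-2\eta}\,(\chi,\ a-2\eta,\ c)
\]
with $\eta>0$ small. Multiplying by $1-2\eta$ gives the assertion.
\end{proof}

\section{Speed of propagation}

We start with the upper bound.

\begin{lemma}\label{up}
If one of {\rm(H1)--(H3)} holds, then \eqref{upper} holds, with $\kappa$ a minimizer in \eqref{cstar}.
\end{lemma}
\begin{proof}
By Lemma \ref{basic} (ii), (iii) and reflection, it suffices to show that
\begin{equation}\label{local}
\int_x^{x+1}u(y,t)\,dy\leqslant Ce^{-\kappa(x-c^*t)}\quad\text{for}~x\in\R,~t\geqslant1 .
\end{equation}

\emph{Case 1: {\rm(H1)} holds and $\kappa\geqslant1$.} Since $|q|\leqslant1$,
\[
\frac d{dt}\int e^{\kappa x}u\leqslant(\kappa^2+|\chi|\kappa+a)\int e^{\kappa x}u=\kappa c^*\int e^{\kappa x}u,
\]
and \eqref{local} follows.

\emph{Case 2: {\rm(H1)} holds and $\kappa<1$, or {\rm(H2)} holds.} Under (H2) we have $\kappa=\sqrt{a/(1-\chi)}$, and the hypothesis says exactly that
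\[
\kappa<1\qquad\text{and}\qquad\chi\Big(1+\frac{8\kappa^2}{(1-\kappa)^2}\Big)\leqslant1 .
\]
In both situations Lemma \ref{quad} gives $\chi Q\leqslant\int f_x^2$. Testing \eqref{eq} with $e^{2\kappa x}u$, we get
\[
\frac12\frac d{dt}\int f^2=\big((1-\chi)\kappa^2+a\big)\int f^2-\int f_x^2+\chi Q-a\int uf^2\leqslant\kappa c^*\int f^2,
\]
which implies \eqref{local}.

\emph{Case 3: {\rm(H3)} holds.} Here $\kappa=\sqrt a\geqslant1+12\chi$. Define
\[
(\mathcal Tf)(x)=\int_x^\infty e^{x-y}f(y)\,dy,\qquad B=\mathcal Tu=v+v_x,\qquad\theta=\frac Bv=1-q\in[0,2].
\]
Then $u=B-B_x$ and $\mathcal T(f_x)=\mathcal Tf-f$. Applying $\mathcal T$ to \eqref{eq} gives
\[
B_t=B_{xx}+\chi B_x+aB+\chi\theta(B-B_x)-\mathcal T(\chi\theta u+au^2),
\]
and the last term is nonpositive. With $g=e^{\kappa x}B$ and $\gamma=g_x/g$, it follows that
\begin{equation}\label{g3}
\frac13\frac d{dt}\int g^3\leqslant\kappa c^*\int g^3+\int g^3\big[-2\gamma^2+\chi\theta(1+\kappa-\gamma)\big].
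\end{equation}
Since $\theta_x=\theta(\gamma-\kappa+1-\theta)$, we have
\[
0=\int(g^3\theta)_x=\int g^3\theta(4\gamma-\kappa+1-\theta).
\]
Add $(1+7\chi)/4$ times this identity to \eqref{g3} and maximize over $\gamma$. The bracket is then at most $\theta N$, where
\[
N=\frac{(1+6\chi)^2}{8}\,\theta+\chi(1+\kappa)-\frac{1+7\chi}{4}(\kappa-1+\theta).
\]
This expression is decreasing in $\kappa$ and affine in $\theta$. At $\kappa=1+12\chi$ it equals $-\chi-9\chi^2$ for $\theta=0$ and $-\frac14-\frac32\chi$ for $\theta=2$. Hence $N\leqslant0$ and $\|g(t)\|_3\leqslant Ce^{\kappa c^*t}$. This gives \eqref{local}, because $B\geqslant e^{-2}\int_x^{x+1}u\,dy$ on $[x-1,x]$.
\end{proof}

For the lower bound we use the strictly concave function
\[
\Phi(u)=\frac{u^p-pu}{1-p},
\]
whose maximum is $\Phi(1)=1$. As $pL\leqslant\frac12$, on $[0,L]$ it satisfies
\begin{equation}\label{Phi}
\tfrac12u^p\leqslant\Phi(u)\leqslant2u^p,\qquad1-\Phi(u)\leqslant C_p(1-u)^2,\qquad u|\Phi'(u)|\leqslant u^p|1-u| .
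\end{equation}

\begin{lemma}\label{growth}
Let $0<c<c^*$. There are $\eta,C>0$ such that, for all small $p$, all $\delta\in[0,p^2]$ and all $\xi\in\R$,
\begin{equation}\label{diffineq}
\frac1p\frac d{dt}\int\phi\,\Phi(u)\geqslant\eta D+c\,\av{|q|\,\omega(v)}-CR .
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{eq} with $\phi\,\Phi'(u)$. This is justified by a cut-off, since $u^p\ell^2$ is integrable. The left-hand side of \eqref{diffineq} equals
\[
\au{\ell^2-\chi\ell q}+\frac a{1-p}\au{(1-u^{1-p})(1-u)}+\frac1{1-p}\int\phi'u^p(1-u^{1-p})(\ell-\chi q).
\]
By the mean value theorem, the middle term is at least $aL^{-p}\au{(1-u)^2}$. Since $|1-u^{1-p}|\leqslant|1-u|$, the last term is at most $C\delta(D+R)$ in absolute value, by \eqref{control}. We conclude by Lemma \ref{coercive}, taking $p$ so small that the total error $o(1)D$ is at most $\eta D$.
\end{proof}

With $\delta>0$, this inequality yields a uniform hair-trigger effect.

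\begin{lemma}\label{hair}
Assume $c^*>0$. There is $c_0>0$ such that every $\eps\in(0,1)$ admits a time $T_\eps$ with the following property: if $t_0\geqslant1$ and $u(x_0,t_0)\geqslant\eps$, then
\[
|u(x,t)-1|\leqslant\eps\quad\text{whenever}\quad t\geqslant t_0+T_\eps+|x-x_0|/c_0 .
\]
\end{lemma}
\begin{proof}
Fix $p$ such that Lemma \ref{growth} holds with $c=c^*/2$. Constants in this proof may depend on $p$. Put $z=\Phi(u)\in(0,1]$.

\emph{Step 1: a positive lower bound.} For $0<\delta\leqslant p^2$, let $\nu$ be the probability measure $\frac\delta2\phi\,dx$, and let $y(\xi,t)=\int z\,d\nu$. By Fubini's theorem and \eqref{Phi},
\[
\int|z-z(\xi)|\,d\nu\leqslant\frac1\delta\int|z_x|\,d\nu\leqslant\frac D2,\qquad\int z(1-z)\,d\nu\leqslant C\delta D .
\]
The first integral dominates the variance of $z$ with respect to $\nu$. Hence
\[
y(1-y)=\int z(1-z)\,d\nu+\int(z-y)^2\,d\nu\leqslant CD .
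\]
Also $\delta R\leqslant C\delta^2y$ by \eqref{Phi}. So \eqref{diffineq} gives $y_t\geqslant4c_0\delta\,y(1-C\delta-y)$, with $c_0>0$ and $C$ independent of $\delta$ and $\xi$. Fix $\delta$ with $C\delta\leqslant\frac14$. Then $y_t\geqslant c_0\delta y$ wherever $y\leqslant\frac12$.

Since $|u_x|\leqslant L$, we have $y(x_0,t_0)\geqslant\eps'$ for some $\eps'>0$ depending on $\eps$ but not on $(x_0,t_0)$. The form of $\phi$ then implies $y(\xi,t_0)\geqslant\eps'e^{-\delta|\xi-x_0|}$. Consequently there is $T'_\eps$ such that
\[
y(\xi,t)\geqslant\tfrac12\quad\text{for}\quad t\geqslant t_0+T'_\eps+|\xi-x_0|/c_0 .
\]
At such a point $(\xi,t)$, we have $z\geqslant\frac14$ somewhere within distance $\delta^{-1}\ln4$ of $\xi$. By Lemma \ref{basic} (iii), there is a constant $\sigma>0$ such that
\begin{equation}\label{persist}
u(\xi,t)\geqslant\sigma\quad\text{for}\quad t\geqslant t_0+T'_\eps+1+|\xi-x_0|/c_0 .
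\end{equation}

\emph{Step 2: convergence.} Suppose that $u\geqslant\sigma$ on $[\xi-T,\xi+T]\times[t_1-T,t_1]$, where $t_1-T\geqslant1$. Let $\delta\in(0,p^2]$ be arbitrary again, and set $E=\int\phi(1-z)\leqslant2/\delta$. During this time interval, \eqref{Phi} gives
\[
E\leqslant CD+\frac2\delta e^{-\delta T},\qquad R\leqslant C\delta .
\]
By \eqref{diffineq}, there are $\beta,C>0$, independent of $\delta$ and $T$, such that $E'\leqslant-\beta\big(E-\frac2\delta e^{-\delta T}-C\delta\big)$. Therefore
\[
E(t_1)\leqslant\frac2\delta\big(e^{-\beta T}+e^{-\delta T}\big)+C\delta .
\]
The right-hand side is as small as we wish if we choose first $\delta$ and then $T$. On the other hand, since $|u_x|\leqslant L$, the inequality $|u(\xi,t_1)-1|>\eps$ would bound $E(t_1)$ from below by a positive constant independent of $\delta$, $T$, $\xi$ and $t_1$. Hence $|u(\xi,t_1)-1|\leqslant\eps$ for a suitable $T=T(\eps)$. In view of \eqref{persist}, the lemma holds with $T_\eps=T'_\eps+1+T+T/c_0$.
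\end{proof}

The last lemma shows that strong attraction can prevent invasion.

\begin{lemma}\label{confine}
There is an absolute constant $C_0$ such that the following holds. If $\chi\geqslant C_0\max\{1,\sqrt a\}$, and $u_0\leqslant1$ is even, nonincreasing on $[0,\infty)$ and supported in $[-1/\chi,1/\chi]$, then $u(x,t)\leqslant Ce^{-\chi|x|/100}$ for all $x\in\R$ and $t\geqslant0$.
\end{lemma}
\begin{proof}
Let $\kappa=\chi/100$, which is as large as we need. By uniqueness, $u$ is even in $x$. For $x\geqslant0$ define
\[
m(t)=\int u,\qquad G(x,t)=\frac1{m(t)}\int_x^\infty u(y,t)\,dy,\qquad\bar G(x)=\frac12\sech(\kappa x).
\]
Then $G(0,t)=\frac12$, and \eqref{eq} implies
\begin{equation}\label{G}
G_t\leqslant G_{xx}+\chi qG_x+a\|u(t)\|_\infty G .
\end{equation}
The function $G(\cdot,0)$ is convex and vanishes for $x\geqslant1/\chi$, so $G(x,0)\leqslant\frac12(1-\kappa x)_+\leqslant\bar G(x)$. By Lemma \ref{basic} (ii), $\sup_xG/\bar G$ is continuous in $t$. To prove that $G\leqslant\bar G$ for all times, it is thus enough to prove it on any interval $[0,T]$ on which $G\leqslant\frac{21}{20}\bar G$.

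On such an interval, at least half of the mass lies in $|x|\leqslant2/\kappa$. Hence $\int u^2\geqslant\kappa m^2/16$ and $m'\leqslant am(1-\kappa m/16)$. Since $m(0)\leqslant2/\chi$, we get $m\leqslant16/\kappa$. In the variables $(\chi x,\chi^2t)$, the drift and the growth rate in \eqref{eq} are bounded by $1$, and the mass is at most $1600$. The estimate \eqref{smooth} with $W=1$, applied in these variables, gives $u\leqslant C_1$ on $[0,T]$ with an absolute constant $C_1$.

Next we bound $q$ from below. We have $q(0,t)=0$, and $q_x\geqslant2u/m-1$ because $v\leqslant m/2$. So
\begin{equation}\label{q1}
q\geqslant1-2G-x\geqslant-x .
\end{equation}
Moreover $v(x,t)\geqslant e^{-x}v(0,t)\geqslant me^{-x}/8$ and $v+v_x\leqslant mG$. So
\begin{equation}\label{q2}
q\geqslant1-8e^xG\geqslant1-9e^{-(\kappa-1)x}.
\end{equation}
If $\kappa x\geqslant\frac12$, then $2G\leqslant\frac{21}{20}\sech\frac12<0.94$. Using \eqref{q1} for $x\leqslant\frac1{100}$ and \eqref{q2} for $x\geqslant\frac1{100}$, we conclude that $q\geqslant\frac1{20}$ whenever $\kappa x\geqslant\frac12$.

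With $\tau=\tanh(\kappa x)$, we have
\[
\bar G_{xx}+\chi q\bar G_x=\kappa^2(2\tau^2-1-100q\tau)\,\bar G .
\]
For $\kappa x\leqslant\frac12$ the bracket is at most $-\frac12+25/\kappa$. For $\kappa x\geqslant\frac12$ we have $\tau\geqslant\frac25$, and the bracket is at most $-1$. If $C_0$ is so large that $\kappa\geqslant100$ and $\kappa^2\geqslant4C_1a$, then $\bar G$ is an upper solution of \eqref{G}, viewed as a linear inequality with given coefficients. The maximum principle gives $G\leqslant\bar G$ on $[0,T]$.

Thus $G\leqslant\bar G$ and $m\leqslant16/\kappa$ for all $t$. The pointwise bound follows from Lemma \ref{basic} (ii) and (iii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1}]
(i) Since $u(0,1)>0$, Lemma \ref{hair} shows that $u\to1$ locally uniformly. In particular $v(0,t)\geqslant\frac13$ for large $t$. As $v\to0$ when $x\to\pm\infty$, for these $t$ we have
\[
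\int v^p|q|\,\omega(v)=\int v^{p-1}\omega(v)|v_x|\geqslant2\int_0^{1/3}y^{p-1}\omega(y)\,dy=\frac{2\cdot3^{-p}}{p(1+\sqrt p)} .
\]
Given $c\in(0,c^*)$, apply Lemma \ref{growth} with $\delta=0$ and a speed in $(c,c^*)$. Then $R=0$, and we can fix $p$ so small that
\begin{equation}\label{length}
\int\Phi(u(x,t))\,dx\geqslant2ct\quad\text{for all large}~t .
\end{equation}
By Lemma \ref{basic} (ii), there is $M$ such that the part of this integral over $|x|\geqslant Mt$ is bounded. Using $\Phi\leqslant\min\{1,2u^p\}$, we obtain for every $\eps_1\in(0,1)$
\[
\big|\{x:\ u(x,t)\geqslant\eps_1\}\big|\geqslant(2c-4M\eps_1^p)\,t-C .
\]
By Lemma \ref{hair}, $|u(\cdot,t+T_{\eps_1})-1|\leqslant\eps_1$ on this set. For $\eps_1\leqslant\eps$, the lower limit in (i) is therefore at least $c-2M\eps_1^p$. Letting $\eps_1\to0$ and then $c\to c^*$ proves (i).

(ii) Each of (H1)--(H3) implies $c^*>0$, and \eqref{upper} is Lemma \ref{up}. Consider the set $A(t)=\{x:\ u(x,t)\geqslant\frac12\}$. By \eqref{upper} it is contained in $|x|\leqslant c^*t+C$, and by (i) its measure is at least $2c^*t-o(t)$. Hence every point of $[-c^*t,c^*t]$ lies within distance $o(t)$ of $A(t)$, uniformly.

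Let $c\in(0,c^*)$, $\eps\in(0,\frac12)$ and $t_0=ct/c^*$. For each $|x|\leqslant ct=c^*t_0$ we can pick $x_0\in A(t_0)$ with $|x-x_0|=o(t)$. For large $t$,
\[
t-t_0=(1-c/c^*)\,t\geqslant T_\eps+|x-x_0|/c_0,
\]
so Lemma \ref{hair} gives $|u(x,t)-1|\leqslant\eps$. Thus $u\to1$ uniformly in $|x|\leqslant ct$. Since this holds for every $c<c^*$ and $u$ is bounded, the same is true of $v=K*u$.

(iii) This is Lemma \ref{confine}, because $\chi_*\geqslant\max\{1,\sqrt a\}$.
\end{proof}

\end{document}
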